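\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\SNC}{S_{NC}}
\newcommand{\kk}{\kappa}
\newcommand{\ff}{\varphi}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[The second order $R$-transform formula]{Second Order Freeness:\\
a short proof of the $R$-transform formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Collins, Mingo, \'Sniady and Speicher
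which links second order moments to second order free cumulants. Deleting one
point from an annular non-crossing permutation leads to a linear recursion in
the length of a single cycle, and a geometric sum solves it. The proof starts
from the definition by partitioned permutations and needs no structure theory
of annular permutations. The same deletion lemma also yields a brief proof,
without the Weingarten function, of their theorem on asymptotic freeness of all
orders.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's $R$-transform \cite{Voi86} computes the limiting spectrum of a sum
of independent, unitarily invariant random matrices. Its coefficients, the free
cumulants, are related to the moments by a sum over non-crossing partitions
\cite{Spe94}. Collins, Mingo, \'Sniady and Speicher \cite{CMSS07} built the
corresponding theory for fluctuations. They defined free cumulants of all orders
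by a convolution on partitioned permutations. Their main result,
\cite[Theorem 6.3]{CMSS07}, turns this definition into a closed formula for the
covariances of traces. The purpose of this article is to give a simpler proof of
that theorem.

The difficulty lies in a weighted sum over annular non-crossing permutations.
The original proof evaluates it from the planar description of these
permutations \cite{MN04}. It bundles the cycles which connect the two circles
into one, enumerates the possible bundles by a logarithmic series, and then
inserts the remaining cycles. Lionni \cite{Lio22} carried this method to third
order. Borot and Garcia-Failde \cite{BGF20} found the same identity between
ordinary and fully simple maps on a cylinder, by a bijective decomposition.
Borot, Charbonnier, Garcia-Failde, Leid and Shadrin \cite{BCGLS21} obtained
functional relations of every order from monotone Hurwitz numbers and operators
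on Fock space; we do not recover their relations beyond second order. More
recently, Xu \cite{Xu26} identified the annular sum with a sum over lattice paths.

Our argument does not describe what an annular permutation looks like. We delete
the point $1$ and keep track of one integer, the length of the cycle through
that point. The only fact needed for this is that a transposition either splits
a cycle or joins two. The resulting recursion is linear and of first order, with
constant leading coefficient, so it can be summed at once.

The deletion itself is old. It is Tutte's removal of a root edge \cite{Tut68},
written for permutations. It is used in \cite[Section 5.4]{CMSS07} to count
annular permutations without weights. Recording a degree at the root is also
Tutte's device, and adding a double pole to the series for two boundaries is
customary in the theory of loop equations \cite{Eyn16}. On one circle our
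recursion amounts to Speicher's decomposition by the first block \cite{Spe94}.
What we contribute is the observation that the weighted recursion on two circles
closes, and that its solution is the $R$-transform formula.

\subsection*{Overview of the article}
Section \ref{sec:statement} contains the definitions and the statement.
In Section \ref{sec:pairs} we prove the deletion lemma, and in Section
\ref{sec:R} we derive and solve the recursion. These two sections form the whole
proof, and they quote no earlier result. Section \ref{sec:matrices} is a
supplement, in which we reprove the asymptotic freeness theorem
\cite[Theorem 8.2]{CMSS07}.

\section{Motivation and statement of the main result}\label{sec:statement}

\subsection{Moments and cumulants}
For a sequence of $N\times N$ random matrices $A_N$, the quantities of interest
are
\[
\alpha_m=\lim_{N\to\infty}\tfrac1N\,\mathrm E\,\Tr A_N^m,\qquad
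\alpha_{m,n}=\lim_{N\to\infty}\mathrm{cov}(\Tr A_N^m,\Tr A_N^n).
\]
The free cumulants $\kk_m$ and $\kk_{m,n}$ carry the same information, and they
are additive for independent unitarily invariant ensembles. The relation between
the two sets of numbers is purely combinatorial. We recall it from \cite{CMSS07}.

We write $\#$ for the number of cycles of a permutation or of blocks of a
partition. The partition into the cycles of $\pi$ is $0_\pi$, and $1_n$ is the
partition of $\{1,\dots,n\}$ with one block. We abbreviate the join
$\cV\vee0_\pi$ to $\cV\vee\pi$. Permutations are composed from right to left, and
\[
\gamma_m=(1,\dots,m),\qquad \gamma_{m,n}=(1,\dots,m)(m+1,\dots,m+n).
\]

\begin{definition}\label{def:PS}
1) The set $\PS(n)$ of \emph{partitioned permutations} consists of the pairs
$(\cV,\pi)$, where $\pi\in S_n$ and $\cV\geq0_\pi$ is a partition. The
\emph{length} of such a pair is $\ell(\cV,\pi)=n-2\#\cV+\#\pi$.

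2) A function $f:\bigcup_n\PS(n)\to\CC$ is \emph{multiplicative} if $f(1_n,\pi)$
depends only on the cycle type of $\pi$, and
$f(\cV,\pi)=\prod_{V\in\cV}f(1_V,\pi|_V)$.

3) The \emph{convolution} $(f*g)(\cU,\gamma)$ is the sum of
$f(\cV,\pi)g(\cW,\sigma)$ over all pairs of partitioned permutations with
\[
\cV\vee\cW=\cU,\qquad \pi\sigma=\gamma,\qquad
\ell(\cV,\pi)+\ell(\cW,\sigma)=\ell(\cU,\gamma).
\]

4) We put $\zeta(\cW,\sigma)=1$ if $\cW=0_\sigma$, and $\zeta(\cW,\sigma)=0$
otherwise.
\end{definition}

\subsection{The theorem}
Let $f$ be any multiplicative function and let $h=f*\zeta$. Put
\begin{align*}
\kk_m&=f(1_m,\gamma_m), & \kk_{m,n}&=f(1_{m+n},\gamma_{m,n}),\\
\alpha_m&=h(1_m,\gamma_m), & \alpha_{m,n}&=h(1_{m+n},\gamma_{m,n}),
\end{align*}
and form the series
\begin{align*}
C(x)&=1+\sum_{m\geq1}\kk_mx^m, & C(x,y)&=\sum_{m,n\geq1}\kk_{m,n}x^my^n,\\
M(x)&=1+\sum_{m\geq1}\alpha_mx^m, & M(x,y)&=\sum_{m,n\geq1}\alpha_{m,n}x^my^n.
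\end{align*}
Throughout, we use the abbreviations
\[
u=xM(x),\qquad v=yM(y),\qquad u'=\frac{du}{dx},\qquad v'=\frac{dv}{dy}.
\]
All series are formal, and quotients are taken in the field of fractions of
$\CC[[x,y]]$.

\begin{theorem}[{\cite[Theorem 6.3]{CMSS07}}]\label{thm:main}
We have $C(u)=M(x)$ and
\begin{equation}\label{eq:main}
M(x,y)=C(u,v)\,\frac{xu'}{u}\,\frac{yv'}{v}
+xy\Bigl(\frac{u'v'}{(u-v)^2}-\frac1{(x-y)^2}\Bigr).
\end{equation}
Equivalently,
\begin{equation}\label{eq:main-log}
M(x,y)=H(u,v)\,\frac{xu'}{u}\,\frac{yv'}{v},
\end{equation}
where
\[
H(x,y)=C(x,y)-xy\,\partial_x\partial_y\log\frac{xC(y)-yC(x)}{x-y}.
\]
\end{theorem}

\section{Pairs of permutations}\label{sec:pairs}

\subsection{Notation}
Let $\pi$ and $\gamma$ be permutations of a finite set $X$. The \emph{orbits} of
the pair $(\pi,\gamma)$ are those of the group it generates. Denote their number
by $o(\pi,\gamma)$, and put
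\[
d(\pi,\gamma)=|X|+2\,o(\pi,\gamma)-\#\pi-\#\gamma-\#(\pi^{-1}\gamma).
\]
This quantity is additive over the orbits. The pair is \emph{connected} if $o=1$
and \emph{planar} if $d=0$. The sets $NC(m)$ and $\SNC(m,n)$ consist of those
$\pi$ for which $(\pi,\gamma)$ is planar and connected, with $\gamma=\gamma_m$ and
$\gamma=\gamma_{m,n}$ respectively. These are the usual non-crossing and annular
non-crossing permutations. We refer to the cycles of $\gamma$ as \emph{circles}.

\subsection{Deleting a point}
Label $X$ so that one circle is $(1,\dots,m)$, and let $j=\pi(1)$. Let $\pi'$ be
obtained by erasing $1$ from the cycle notation of $\pi$. Define a permutation
$\gamma'$ of $X\setminus\{1\}$ as follows, leaving all other circles as they are.
\begin{itemize}
\item[(a)] If $j$ lies on $(1,\dots,m)$, replace this circle by
$I=(2,\dots,j-1)$ and $J=(j,\dots,m)$. For $j=1$ take $I=(2,\dots,m)$ and
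$J=\emptyset$. Empty circles are discarded.
\item[(b)] If $j$ lies on another circle $(j_1,\dots,j_n)$, with $j_1=j$, replace
the two circles by the single circle $(j_1,\dots,j_n,2,\dots,m)$.
\end{itemize}

\begin{lemma}\label{lem:delete}
We always have $d(\pi,\gamma)\geq0$. The pair $(\pi,\gamma)$ is planar and
connected if and only if $(\pi',\gamma')$ is planar and
\begin{itemize}
\item in case \textup{(a)}, each orbit of $(\pi',\gamma')$ meets exactly one of
$I$ and $J$;
\item in case \textup{(b)}, $(\pi',\gamma')$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau$ be the transposition $(1,j)$, or the identity if $j=1$. Put
$\rho=\tau\pi$ and $\eta=\tau\gamma$. Then $\rho$ fixes $1$, and erasing $1$ from
$\rho$ and $\eta$ gives $\pi'$ and $\gamma'$.

This erasure does not change $d$. Indeed, if $\eta$ fixes $1$, then $\{1\}$ is an
orbit and contributes $1+2-3=0$. Otherwise $1$ is not fixed by $\rho^{-1}\eta$
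either, and $\pi'^{-1}\gamma'$ is $\rho^{-1}\eta$ with $1$ erased. Then $|X|$ and
$\#\rho$ drop by one, and the other terms stay the same. In both cases the orbits
change only by the removal of the point $1$.

Next we compare $(\rho,\eta)$ with $(\pi,\gamma)$ when $j\neq1$. We have
$\rho^{-1}\eta=\pi^{-1}\gamma$ and $\#\rho=\#\pi+1$. Moreover,
$\#\eta=\#\gamma+1$ in case (a), and $\#\eta=\#\gamma-1$ in case (b). Adjoining
$\tau$ to either pair generates the same group, and $1$ and $j$ share a cycle of
$\pi$. So the orbits of $(\pi,\gamma)$ arise from those of $(\rho,\eta)$ by
uniting the orbits of $1$ and $j$. In case (b) these two points share a cycle of
$\eta$. In case (a) their cycles under $\eta$ are $\{1\}\cup I$ and $J$. Hence
\[
d(\pi,\gamma)-d(\pi',\gamma')=
\begin{cases}
2&\text{in case (a), if an orbit of $(\pi',\gamma')$ meets both $I$ and $J$,}\\
0&\text{otherwise.}
\end{cases}
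\]
The same description of the orbits shows when $(\pi,\gamma)$ is connected: in
case (a) exactly if every orbit of $(\pi',\gamma')$ meets $I\cup J$, and in case
(b) exactly if $(\pi',\gamma')$ is connected. Both conclusions also hold for
$j=1$, where $(\rho,\eta)=(\pi,\gamma)$ and $J$ is empty.

Induction on $|X|$ now gives $d\geq0$, and the stated equivalence follows.
\end{proof}

The inequality $d\geq0$ is classical; $d/2$ is the genus of the pair
\cite{Jac68}. It implies that a pair is planar exactly when its restriction to
each orbit is planar.

\subsection{The convolution with $\zeta$}
Let $(\cV,\pi)\in\PS(n)$ and $\gamma\in S_n$. Put $\sigma=\pi^{-1}\gamma$ and
$\cU=\cV\vee\gamma$. Since $\cV\geq0_\pi$, we also have $\cU=\cV\vee\sigma$. By
Definition \ref{def:PS}, the term $f(\cV,\pi)$ occurs in $(f*\zeta)(\cU,\gamma)$
exactly when
\[
e(\cV,\pi;\gamma):=\ell(\cV,\pi)+\ell(0_\sigma,\sigma)-\ell(\cU,\gamma)
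\]
vanishes. Writing out the lengths, we find
\begin{equation}\label{eq:defect}
e(\cV,\pi;\gamma)=d(\pi,\gamma)
+2\bigl[(\#\pi-\#\cV)-(o(\pi,\gamma)-\#\cU)\bigr].
\end{equation}
The bracket is non-negative. Indeed, $\cV$ arises from $0_\pi$ by $\#\pi-\#\cV$
mergers of two blocks, and each merger lowers the number of blocks of the join
with $\gamma$ by at most one. Thus $e\geq0$, and $e=0$ forces both summands in
\eqref{eq:defect} to vanish.

\begin{notation}
Let $\kk_\pi$ be the product of $\kk_{|c|}$ over the cycles $c$ of $\pi$, where
$|c|$ is the number of points of $c$. Let $\kk_{\pi\setminus c}$ be the same
product with the factor of $c$ left out.
\end{notation}

Take $\cU=1_n$. Then $e=0$ means that $(\pi,\gamma)$ is planar and that
$\#\pi-\#\cV=o-1$. If $o=1$, this says $\cV=0_\pi$. If there are two circles and
$o=2$, then $\pi$ consists of a non-crossing permutation on each circle, and
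$\cV$ merges one cycle of the first with one of the second. Therefore
\begin{align}
\alpha_m&=\sum_{\pi\in NC(m)}\kk_\pi,\label{eq:one}\\
\alpha_{m,n}&=\sum_{\pi\in\SNC(m,n)}\kk_\pi
+\sum_{\substack{\pi_1\in NC(m)\\ \pi_2\in NC(n)}}\
\sum_{\substack{c_1\in\pi_1\\ c_2\in\pi_2}}
\kk_{|c_1|,|c_2|}\,\kk_{\pi_1\setminus c_1}\,\kk_{\pi_2\setminus c_2}.
\label{eq:two}
\end{align}

\section{$R$-transform formulas}\label{sec:R}

\subsection{The recursion}
Let
\[
S(x,y)=\sum_{m,n\geq1}x^my^n\sum_{\pi\in\SNC(m,n)}\kk_\pi .
\]
Call $1$ the \emph{root}, and write $c(\pi)$ for the cycle of $\pi$ through it.
We sort permutations by the length of this cycle and omit its weight. For
$k\geq1$ put
\[
u_k(x)=\sum_{m\geq1}x^m\!\!\sum_{\substack{\pi\in NC(m)\\ |c(\pi)|=k}}\!\!
\kk_{\pi\setminus c(\pi)},\qquad
s_k(x,y)=\sum_{m,n\geq1}x^my^n\!\!\sum_{\substack{\pi\in\SNC(m,n)\\ |c(\pi)|=k}}\!\!
\kk_{\pi\setminus c(\pi)},
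\]
and set $u_0=1$, $s_0=0$. By \eqref{eq:one} and the definition of $S$,
\begin{equation}\label{eq:sums}
M(x)=1+\sum_{k\geq1}\kk_ku_k,\qquad S=\sum_{k\geq1}\kk_ks_k .
\end{equation}

\begin{proposition}\label{prop:recursion}
For $k\geq1$,
\begin{align}
u_k&=xM(x)\,u_{k-1},\label{eq:rec-u}\\
s_k&=xM(x)\,s_{k-1}+xS\,u_{k-1}(x)
+y\,\partial_y\Bigl(xy\,\frac{u_{k-1}(x)-u_{k-1}(y)}{x-y}\Bigr).\label{eq:rec-s}
\end{align}
\end{proposition}

\begin{proof}
Fix $j=\pi(1)$, so that $\gamma'$ is fixed. The map $\pi\mapsto\pi'$ is then a
bijection onto all permutations of $X\setminus\{1\}$. Its inverse inserts $1$
just before $j$, or as a fixed point if $j=1$. If $k=1$, then $j=1$ and the root
cycle disappears. If $k\geq2$, it becomes the cycle of $\pi'$ through $j$, of
length $k-1$, and we take $j$ as the new root. The other cycles, which carry the
weight, are unchanged. Lemma \ref{lem:delete} tells us which $\pi'$ occur.

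In case (a), choosing $m$ and $j$ amounts to choosing $|I|,|J|\geq0$ with
$m=1+|I|+|J|$. Here $J$ is empty exactly when $k=1$, in agreement with the values
of $u_0$ and $s_0$. If there is one circle, $\pi'$ consists of a non-crossing
permutation on $I$ and one on $J$. These contribute $M(x)$ and $u_{k-1}$, and the
deleted point contributes $x$. This proves \eqref{eq:rec-u}. If there are two
circles, the second shares an orbit with exactly one of $J$ and $I$, and $\pi'$
is annular non-crossing on that orbit. The two possibilities give
$xM(x)s_{k-1}$ and $xSu_{k-1}(x)$.

In case (b) there are $n$ choices of $j$. For each of them, $\pi'$ is a
non-crossing permutation of one circle with $m+n-1$ points. The contribution is
\[
\sum_{m,n\geq1}n\,x^my^n\,[t^{m+n-1}]\,u_{k-1}(t),
\]
where $[t^r]$ extracts a coefficient. This is the last term of \eqref{eq:rec-s},
because the sum of $x^my^n$ over $m,n\geq1$ with $m+n-1=r$ is
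$xy(x^r-y^r)/(x-y)$.
\end{proof}

\subsection{Solving the recursion}
Equation \eqref{eq:rec-u} gives $u_k=u^k$, so $M(x)=C(u)$ by \eqref{eq:sums}. We
record this relation and its derivative in the form
\begin{equation}\label{eq:first}
C(u)=\frac ux,\qquad C(v)=\frac vy,\qquad 1-xC'(u)=\frac u{xu'} .
\end{equation}

\begin{proposition}\label{prop:annular}
We have
\[
S(x,y)+\frac{xy}{(x-y)^2}=\frac{xy\,u'v'}{(u-v)^2}.
\]
\end{proposition}

\begin{proof}
Call the left side $\tilde S$, and put $\theta=y\,\partial_y$ and $q=xy/(x-y)$.
Since $\theta q=x^2y/(x-y)^2$, equation \eqref{eq:rec-s} reads
\[
s_k=u\,s_{k-1}+u^{k-1}x\tilde S-\theta\bigl(q\,v^{k-1}\bigr).
\]
As $s_0=0$ and $u$ does not depend on $y$, summing a geometric progression gives
\[
s_k=k\,u^{k-1}x\tilde S-\theta\Bigl(q\,\frac{u^k-v^k}{u-v}\Bigr).
\]
We multiply by $\kk_k$ and sum over $k$. This is legitimate, since after
multiplication by $(x-y)^2$ each term is a power series of order at least $k$.
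The result is
\[
S=xC'(u)\,\tilde S-\theta\Bigl(q\,\frac{C(u)-C(v)}{u-v}\Bigr).
\]
By \eqref{eq:first},
\[
q\,\frac{C(u)-C(v)}{u-v}=\frac{uy-vx}{(x-y)(u-v)}=\frac y{x-y}-\frac v{u-v},
\]
and $\theta$ sends this to $xy/(x-y)^2-yuv'/(u-v)^2$. Hence
\[
\bigl(1-xC'(u)\bigr)\tilde S=\frac{y\,u\,v'}{(u-v)^2},
\]
and the last identity of \eqref{eq:first} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first order relation was proved above. The second sum in \eqref{eq:two} has
the generating series $\sum_{k,l\geq1}\kk_{k,l}\,p_k(x)p_l(y)$, where
\[
p_k(x)=\sum_{m\geq1}x^m\sum_{\pi\in NC(m)}\ \sum_{c\in\pi,\ |c|=k}
\kk_{\pi\setminus c}.
\]
Mark a point of $c$, which can be done in $k$ ways. Conjugation by $\gamma_m$
preserves $NC(m)$ and cycle lengths, so each of the $m$ positions of the marked
point contributes as much as position $1$. Thus $kp_k=x\,\partial_xu_k$, that is,
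$p_k=u^k\cdot xu'/u$. This gives the first term of \eqref{eq:main}, and
Proposition \ref{prop:annular} gives the second.

It remains to compare with \eqref{eq:main-log}. The argument of the logarithm in
$H$ is a power series with constant term $1$. At $(u,v)$ it equals
$M(x)M(y)(x-y)/(u-v)$. By the chain rule, the logarithmic term contributes to the
right side of \eqref{eq:main-log} the quantity
\[
-xy\,\partial_x\partial_y\log\frac{M(x)M(y)(x-y)}{u-v}
=xy\Bigl(\frac{u'v'}{(u-v)^2}-\frac1{(x-y)^2}\Bigr).
\]
So \eqref{eq:main} and \eqref{eq:main-log} are the same identity.
\end{proof}

Replacing $x,y$ by $1/x,1/y$ in \eqref{eq:main} and dividing by $xy$ gives the
version for Cauchy transforms.

\begin{corollary}
Let $G(x)=M(1/x)/x$, $G(x,y)=M(1/x,1/y)/(xy)$ and $\cR(x,y)=C(x,y)/(xy)$. Then
\[
G(x,y)+\frac1{(x-y)^2}
=G'(x)G'(y)\Bigl(\cR\bigl(G(x),G(y)\bigr)+\frac1{(G(x)-G(y))^2}\Bigr).
\]
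\end{corollary}

\begin{example}
The set $\SNC(2,1)$ has four elements. The permutation $(1,2,3)$ is counted by
the first term of \eqref{eq:rec-s}, the permutation $(1)(2,3)$ by the second, and
$(1,3)(2)$ and $(1,3,2)$ by the third. Adding the second sum in \eqref{eq:two},
we obtain
$\alpha_{2,1}=2\kk_3+2\kk_1\kk_2+\kk_{2,1}+2\kk_1\kk_{1,1}$.
\end{example}

\section{Random matrices and higher order freeness}\label{sec:matrices}

The inequality $e\geq0$ also suffices to prove asymptotic freeness of all orders.
Lemma \ref{lem:exact} below, and the description of free cumulants as limits of
classical cumulants of entries, are due to \cite[Section 4]{CMSS07}. Related
finite $N$ cumulants appear in \cite{Col03,CC06}. We arrange the argument so that
it needs neither the Weingarten function nor a formula for the moments of
products of free variables.

\subsection{Definitions}
A \emph{higher order probability space} is a unital algebra with symmetric
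$r$-linear forms $\ff_r$, $r\geq1$, which are tracial in each argument and satisfy
$\ff_1(1)=1$ and $\ff_r(1,\dots)=0$ for $r\geq2$. Fix elements $t_1,\dots,t_n$.
For $(\cU,\gamma)\in\PS(n)$, let $\ff(\cU,\gamma)$ be the product, over the
blocks of $\cU$, of $\ff_r$ applied to the products of the $t_l$ along the $r$
cycles of $\gamma$ in that block.

The \emph{free cumulants} $\kk(\cV,\pi)$ of the tuple are defined by
$\ff=\kk*\zeta$. In matrix form this reads $\ff=Z\kk$, where $Z$ is indexed by
$\PS(n)$. Its entry at $(\cU,\gamma),(\cV,\pi)$ is $1$ if $\cV\vee\gamma=\cU$ and
$e(\cV,\pi;\gamma)=0$, and is $0$ otherwise. Since $\ell(0_\sigma,\sigma)>0$
unless $\sigma$ is the identity, $Z$ is unitriangular when $\PS(n)$ is ordered by
length. In particular it is invertible. Two subalgebras are \emph{free of all
orders} if $\kk(1_n,\pi)=0$ for every $\pi$ and every tuple taken from them in
which both occur.

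Let $k_r$ denote the classical cumulants, and $k_\cV$ their product over the
blocks of $\cV$. For $N\times N$ random matrices whose entries have all moments,
put
\[
\ff_r^{(N)}(T_1,\dots,T_r)=N^{r-2}k_r(\Tr\,T_1,\dots,\Tr\,T_r).
\]
A sequence of families of such matrices has a \emph{limit distribution of all
orders} if these numbers converge whenever the $T_l$ are fixed non-commutative
polynomials in the family. The limits then make the algebra of polynomials a
higher order probability space. A family is \emph{unitarily invariant} if its
joint law is preserved by simultaneous conjugation with any fixed unitary.

We use two classical results. By Schur--Weyl duality \cite{Wey39}, an operator on
$(\CC^N)^{\otimes n}$ which commutes with $Q^{\otimes n}$ for all unitaries $Q$
is a linear combination of permutations of the tensor factors. By the formula of
Leonov and Shiryaev \cite{LS59}, the joint cumulant of the products of random
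variables $z_1,\dots,z_n$ over the blocks of a partition $\cW$ is
$\sum_{\cV\vee\cW=1_n}k_\cV(z_1,\dots,z_n)$.

\subsection{Asymptotic freeness}

\begin{lemma}\label{lem:exact}
Let $T_l=(t^{(l)}_{ij})$, $1\leq l\leq n$, be a unitarily invariant family of size
$N\geq n$, and put
\[
\kk^{(N)}(\cV,\pi)=N^{n+\#\pi-2\#\cV}\,
k_\cV\bigl(t^{(1)}_{1\pi(1)},\dots,t^{(n)}_{n\pi(n)}\bigr).
\]
Then
\[
\ff^{(N)}(\cU,\gamma)=\sum_{(\cV,\pi):\ \cV\vee\gamma=\cU}
N^{-e(\cV,\pi;\gamma)}\,\kk^{(N)}(\cV,\pi).
\]
\end{lemma}

\begin{proof}
By multilinearity and invariance, the array
$k_n(t^{(1)}_{i_1j_1},\dots,t^{(n)}_{i_nj_n})$ is the matrix of an operator
commuting with every $Q^{\otimes n}$. The same holds for each subfamily. Applying
Schur--Weyl duality to each block of $\cV$, we get
\[
k_\cV\bigl(t^{(1)}_{i_1j_1},\dots,t^{(n)}_{i_nj_n}\bigr)
=\sum_{\pi:\ 0_\pi\leq\cV}b(\cV,\pi)\prod_{l=1}^n\delta_{j_l,\,i_{\pi(l)}} .
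\]
The choice $i_l=l$, $j_l=\pi(l)$ shows that $b(\cV,\pi)$ is the cumulant in the
definition of $\kk^{(N)}(\cV,\pi)$. Now expand the traces and apply the
Leonov--Shiryaev formula in each block of $\cU$:
\[
\ff^{(N)}(\cU,\gamma)=N^{\#\gamma-2\#\cU}\sum_{\cV\vee\gamma=\cU}\
\sum_{i_1,\dots,i_n}
k_\cV\bigl(t^{(1)}_{i_1i_{\gamma(1)}},\dots,t^{(n)}_{i_ni_{\gamma(n)}}\bigr).
\]
The equations $i_{\gamma(l)}=i_{\pi(l)}$ have $N^{\#(\pi^{-1}\gamma)}$ solutions.
The total exponent of $N$ in front of $\kk^{(N)}(\cV,\pi)$ is therefore
\[
\#\gamma-2\#\cU+\#(\pi^{-1}\gamma)-n-\#\pi+2\#\cV=-e(\cV,\pi;\gamma).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 8.2]{CMSS07}}]
Let $\mathbf A_N$ and $\mathbf B_N$ be independent families of $N\times N$ random
matrices, each with a limit distribution of all orders, and let $\mathbf A_N$ be
unitarily invariant. Then their union has a limit distribution of all orders. In
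the limit, the algebras generated by the two families are free of all orders.
\end{theorem}

\begin{proof}
Conjugate both families by one Haar unitary $Q$ independent of them. No trace of
a polynomial changes. Given $Q$ and $\mathbf B_N$, the family $Q\mathbf A_NQ^*$
has the law of $\mathbf A_N$, so the two families remain independent. We may
therefore assume that their union is unitarily invariant.

Let each of $T_1,\dots,T_n$ be a fixed polynomial in one of the two families.
Lemma \ref{lem:exact} says that $\ff^{(N)}=Z_N\kk^{(N)}$, and $Z_N\to Z$ because
$e\geq0$. As $Z$ is invertible, the vector $\ff^{(N)}$ converges if and only if
$\kk^{(N)}$ does, and then the limits satisfy $\ff=Z\kk$.

If all the $T_l$ come from one family, $\ff^{(N)}$ converges by hypothesis, and
so $\kk^{(N)}$ converges. For a general tuple, $\kk^{(N)}(\cV,\pi)$ is a product
over the blocks of $\cV$. The factor of a block which involves one family
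converges by the case just treated; by invariance, renaming the matrix indices
does not affect it. The factor of a block which involves both families is zero,
since mixed classical cumulants of independent variables vanish.

Thus $\kk^{(N)}$, and with it $\ff^{(N)}$, converges for every such tuple. Every
monomial in the union is a product of such $T_l$, so the joint limit distribution
exists. Its free cumulants are the limits of the $\kk^{(N)}$, and the mixed ones
are zero.
\end{proof}

\begin{thebibliography}{BCGLS21}

\bibitem[BCGLS21]{BCGLS21}
G.~Borot, S.~Charbonnier, E.~Garcia-Failde, F.~Leid and S.~Shadrin:
Functional relations for higher-order free cumulants. arXiv:2112.12184.

\bibitem[BGF20]{BGF20}
G.~Borot and E.~Garcia-Failde: Simple maps, Hurwitz numbers, and topological
recursion. {\em Comm. Math. Phys.}, 380:581--654, 2020. arXiv:1710.07851.

\bibitem[CC06]{CC06}
M.~Capitaine and M.~Casalis: Cumulants for random matrices as convolutions on the
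symmetric group. {\em Probab. Theory Related Fields}, 136:19--36, 2006.

\bibitem[Col03]{Col03}
B.~Collins: Moments and cumulants of polynomial random variables on unitary
groups, the Itzykson-Zuber integral, and free probability.
{\em Int. Math. Res. Not.}, (17):953--982, 2003.

\bibitem[CM\'SS07]{CMSS07}
B.~Collins, J.~A.~Mingo, P.~\'Sniady and R.~Speicher: Second order freeness and
fluctuations of random matrices III. Higher order freeness and free cumulants.
{\em Doc. Math.}, 12:1--70, 2007. arXiv:math/0606431.

\bibitem[Eyn16]{Eyn16}
B.~Eynard: {\em Counting Surfaces}. Birkh\"auser, 2016.

\bibitem[Jac68]{Jac68}
A.~Jacques: Sur le genre d'une paire de substitutions.
{\em C. R. Acad. Sci. Paris}, 267:625--627, 1968.

\bibitem[LS59]{LS59}
V.~P.~Leonov and A.~N.~Shiryaev: On a method of calculation of semi-invariants.
{\em Theory Probab. Appl.}, 4:319--329, 1959.

\bibitem[Lio22]{Lio22}
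L.~Lionni: From higher order free cumulants to non-separable hypermaps.
arXiv:2212.14885.

\bibitem[MN04]{MN04}
J.~A.~Mingo and A.~Nica: Annular noncrossing permutations and partitions, and
second-order asymptotics for random matrices.
{\em Int. Math. Res. Not.}, (28):1413--1460, 2004.

\bibitem[Spe94]{Spe94}
R.~Speicher: Multiplicative functions on the lattice of noncrossing partitions
and free convolution. {\em Math. Ann.}, 298:611--628, 1994.

\bibitem[Tut68]{Tut68}
W.~T.~Tutte: On the enumeration of planar maps.
{\em Bull. Amer. Math. Soc.}, 74:64--74, 1968.

\bibitem[Voi86]{Voi86}
D.~Voiculescu: Addition of certain non-commuting random variables.
{\em J. Funct. Anal.}, 66:323--346, 1986.

\bibitem[Wey39]{Wey39}
H.~Weyl: {\em The Classical Groups}. Princeton University Press, 1939.

\bibitem[Xu26]{Xu26}
J.~Xu: Central limit theorem for continuous $N$-particle systems in fixed- and
high-temperature: single level. arXiv:2610.27166.

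\end{thebibliography}

\end{document}
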